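\documentclass[aps,preprint,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\newcommand{\BF}{\mathcal{B}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Branching fractions of semileptonic $D$ and $D_s$ decays\\ to axial-vector mesons without a form-factor model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Using charge conjugation and the measured $D\to\bar K_1e^+\nu_e$ rates, we determine the allowed branching fractions of the semileptonic $D$ and $D_s$ decays to axial-vector mesons for arbitrary form factors. The $^3P_1$ and $^1P_1$ amplitudes interfere with opposite signs in $D^+\to\bar K_1^0$ and $D_s^+\to K_1^0$. We derive a sharp inequality, with flavor-symmetry breaking included, which limits how far the two $K_1(1400)$ modes can be suppressed together. For a mixing angle between $33^\circ$ and $57^\circ$, flavor symmetry corrected for phase space gives $\BF(D_s^+\to K_1(1400)^0e^+\nu_e)=(2.2\text{--}5.0)\times10^{-5}$ and $\BF(D_s^+\to K_1(1270)^0e^+\nu_e)\le7.9\times10^{-5}$. The first is at least fifteen times the light-front prediction of Cheng and Kang, and the second is less than half of it. The ratio of the two stays above $0.15$ for any symmetry breaking that preserves the sign of the interference. Sharp intervals are also given for the $a_1$, $b_1$, $f_1$ and $h_1$ modes, together with a formula for the mixing angle in terms of total rates.
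\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%
Semileptonic charm decays have long served to measure the Cabibbo-Kobayashi-Maskawa elements $V_{cd}$ and $V_{cs}$. Now that these are well known, the same decays can be used to study the meson in the final state. The axial-vector mesons are a natural target. They form two nonets, $^3P_1$ and $^1P_1$, whose strange members mix into $K_1(1270)$ and $K_1(1400)$ with a large and poorly known angle $\theta$. The two classic solutions are $\theta\approx33^\circ$ and $57^\circ$ \cite{Suzuki,Cheng2012}.

We first recall the existing predictions. The covariant light-front quark model (CLFQM) of Jaus \cite{Jaus} was extended to $P$-wave mesons by Cheng, Chua and Hwang \cite{CCH} and to $D_s$ transitions by Verma \cite{Verma}. Cheng and Kang \cite{CK} converted these form factors into branching fractions. They found that $K_1(1270)$ exceeds $K_1(1400)$ by two orders of magnitude in both $D$ and $D_s$ decays, with
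\beq\label{eq:CK}
\begin{aligned}
\BF(D_s^+\to K_1(1270)^0e^+\nu_e)&=(17\pm2)\times10^{-5},\\
\BF(D_s^+\to K_1(1400)^0e^+\nu_e)&=(0.05\text{--}0.14)\times10^{-5}.
\end{aligned}
\eeq
The more recent SU(3) analysis of Qiao, Liu, Xu and Wang \cite{Qiao}, which is the work closest to ours, has the same pattern: $(11.8\pm1.4)\times10^{-5}$ and $(0.32\pm0.32)\times10^{-5}$. These decays have also been treated with QCD sum rules \cite{Khosravi,Momeni}, in the relativistic quark model \cite{Galkin} and in an updated CLFQM \cite{Yang}.

For $D$ decays the pattern has been confirmed by BESIII \cite{BESK1}. We show that, for this very reason, it cannot hold for $D_s$ decays. The strange quark is made by the weak current in $D^+\to\bar K_1^0$, whereas in $D_s^+\to K_1^0$ the strange antiquark is the spectator. The two final states are antiparticles, and their mixing angles are opposite. The opposite sign for antiparticles is a known fact, stated for instance in Ref.~\cite{Cheng2012}, and the origin of the mixing in flavor breaking is discussed in Ref.~\cite{Lipkin}. Nevertheless, Refs.~\cite{CK,Qiao} use one sign for both decays. To our knowledge the consequences for the semileptonic rates have not been worked out. They are the following.
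\begin{itemize}
\item The $K_1(1400)$ fractions in $D$ and $D_s$ decays obey a sharp inequality, Eq.~\eqref{eq:main}. It holds for any form factors, and flavor breaking enters through a single angle.
\item A second bound, Eq.~\eqref{eq:sign}, needs only the sign of one interference term and allows flavor breaking of any size.
\item In the symmetry limit we find all relations among the total rates. The data then give intervals for every axial-vector channel of Ref.~\cite{CK}, and for the $a_1(1260)$, which was left out there.
\item The mixing angle can be obtained from total rates alone, with no twofold ambiguity.
\end{itemize}

On the experimental side, BESIII has measured $D\to b_1(1235)e^+\nu_e$ \cite{BESb1} and found evidence for $D_s^+\to f_1(1420)e^+\nu_e$ \cite{BESf1}. It has also set the limit $\BF(D_s^+\to K_1(1270)^0e^+\nu_e)<4.1\times10^{-4}$ \cite{BESDs}. Which $K_1$ to look for in $D_s$ decays is therefore a practical question.

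Section~\ref{Sec:FF} contains the derivations. Section~\ref{Sec:results} gives the numbers, collected in Tables~\ref{tab:BR} and \ref{tab:ratio}, and compares them with earlier work. We conclude in Sec.~\ref{Sec:conclusion}.

%%%%%%%%%%%%%%%%%%%%%%%
\section{Mixing, form factors, decay rates}\label{Sec:FF}
%%%%%%%%%%%%%%%%%%%%%%%
Let $|A;a\bar b\rangle$ and $|B;a\bar b\rangle$, with $a,b=u,d,s$, denote the $^3P_1$ and $^1P_1$ nonets. We choose the phases so that each nonet transforms under flavor SU(3) as $q_a\bar q_b$. This is the basis used by quark models, in which one vertex function serves for all flavors. Charge conjugation acts as \cite{Verma}
\beq\label{eq:C}
C|A;a\bar b\rangle=+|A;b\bar a\rangle,\qquad C|B;a\bar b\rangle=-|B;b\bar a\rangle .
\eeq
As in Refs.~\cite{CK,Qiao}, we assume that the two physical $K_1$ states are orthogonal mixtures of these two. They are the eigenvectors of a real symmetric mass matrix $\mu^2$. Since $C$ is a symmetry of QCD for any quark masses, the diagonal entries of $\mu^2$ are the same for $s\bar d$ and $d\bar s$, while
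\beq\label{eq:mu}
\mu^2_{AB}(d\bar s)=-\mu^2_{AB}(s\bar d).
\eeq
We define $\theta$ in the $s\bar d$ sector,
\beq\label{eq:mixbar}
\begin{aligned}
|\bar K_1(1270)^0\rangle&=\sin\theta\,|A;s\bar d\rangle+\cos\theta\,|B;s\bar d\rangle,\\
|\bar K_1(1400)^0\rangle&=\cos\theta\,|A;s\bar d\rangle-\sin\theta\,|B;s\bar d\rangle,
\end{aligned}
\eeq
and use the overall sign of the $B$ nonet to make $0\le\theta\le90^\circ$. Applying $C$ then gives, up to the overall sign of each state,
\beq\label{eq:mixK}
\begin{aligned}
|K_1(1270)^0\rangle&=-\sin\theta\,|A;d\bar s\rangle+\cos\theta\,|B;d\bar s\rangle,\\
|K_1(1400)^0\rangle&=\cos\theta\,|A;d\bar s\rangle+\sin\theta\,|B;d\bar s\rangle .
\end{aligned}
\eeq

Three points deserve comment.
\begin{itemize}
\item The relative sign between Eqs.~\eqref{eq:mixbar} and \eqref{eq:mixK} is not a convention. Rephasing $|B;d\bar s\rangle$ alone removes it from the mixing formula, but it then reappears in the $D_s\to K_{1B}$ form factors.
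\item The sign can be checked inside the CLFQM. There the $^3P_1$ decay constant is symmetric in the two constituent masses, and the $^1P_1$ one carries a factor $m_1-m_2$. For $s\bar u$ they are $-212$ and $+20.4$ MeV \cite{Verma}. Suppose that $\theta=33^\circ$ were used for both $s\bar u$ and $u\bar s$. Apart from common mass factors, the decay constants of $K_1(1270)^-$ and $K_1(1270)^+$ would be $-98$ and $-133$ MeV. The rates of $\tau^-$ and $\tau^+$ into these mesons would differ by a factor $1.8$. Equation~\eqref{eq:mixK} makes them equal, as they must be.
\item Equation~\eqref{eq:mu} also holds for a complex, energy-dependent self-energy matrix. The sign reversal is thus not an artifact of neglecting the widths, although we neglect them below.
\end{itemize}

We now turn to the decay of a meson of mass $M$ into an axial-vector meson of mass $m$. Put $\Delta=M-m$ and $\lambda=(M^2-m^2-q^2)^2-4m^2q^2$. With the form factors $A,V_1,V_2$ of Refs.~\cite{CCH,CK}, the helicity amplitudes are
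\beq
H_\pm=\Delta V_1\mp\frac{\sqrt\lambda}{\Delta}A,\qquad
H_0=\frac{1}{2m\sqrt{q^2}}\Big[(M^2-m^2-q^2)\Delta V_1-\frac{\lambda}{\Delta}V_2\Big].
\eeq
For a massless lepton,
\beq
\frac{d\Gamma}{dq^2}=w\,\frac{G_F^2|V_{cq}|^2}{192\pi^3M^3}\,q^2\sqrt\lambda\sum_{h=0,\pm}|H_h|^2 ,
\eeq
where $w$ is the squared flavor coefficient of the final meson, equal to 1 for the $K_1$ states. We take out the phase space of a pointlike decay,
\beq\label{eq:Phi}
\Phi=M^5\left(1-8x+8x^3-x^4-12x^2\ln x\right),\qquad x=m^2/M^2,
\eeq
and define a reduced amplitude $\psi$ and a scalar product by
\beq
\psi_h(y)=\left(\frac{\Delta^2q^2\sqrt\lambda}{M^3\Phi}\right)^{1/2}H_h\,\bigg|_{q^2=y\Delta^2},\qquad
\ip{\psi}{\chi}=\int_0^1dy\sum_h\psi_h^*\chi_h .
\eeq
Then
\beq\label{eq:rate}
\Gamma=w\,\frac{G_F^2|V_{cq}|^2}{192\pi^3}\,\Phi\,R,\qquad R=\ip{\psi}{\psi}.
\eeq
Nothing has been assumed about the form factors. They may be complex and have any $q^2$ dependence.

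Let $\psi_1,\psi_2$ refer to $D^+\to\bar K_1(1270)^0,\bar K_1(1400)^0$, and $\psi_1',\psi_2'$ to $D_s^+\to K_1(1270)^0,K_1(1400)^0$. Following Eqs.~\eqref{eq:mixbar} and \eqref{eq:mixK}, we write
\begin{align}
\psi_1&=\sin\theta\,\psi_A+\cos\theta\,\psi_B,&\psi_2&=\cos\theta\,\psi_A-\sin\theta\,\psi_B,\label{eq:D}\\
\psi_1'&=-\sin\theta\,\psi_A'+\cos\theta\,\psi_B',&\psi_2'&=\cos\theta\,\psi_A'+\sin\theta\,\psi_B'.\label{eq:Ds}
\end{align}
We regard these as the definitions of $\psi_{A,B}$ and $\psi'_{A,B}$. All flavor breaking, including the mass differences, is then contained in the difference between the primed and unprimed pairs. With $R_X=\ip{\psi_X}{\psi_X}$ and $R'_X=\ip{\psi'_X}{\psi'_X}$, the sums
\beq
N=R_1+R_2=R_A+R_B,\qquad N'=R_1'+R_2'=R_A'+R_B'
\eeq
do not depend on the mixing. We introduce three angles in $[0,90^\circ]$,
\beq\label{eq:angles}
\tan^2\delta=\frac{R_2}{R_1},\qquad\tan^2\delta'=\frac{R_2'}{R_1'},\qquad
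\cos\gamma=\frac{|\ip{\psi_A}{\psi_A'}+\ip{\psi_B}{\psi_B'}|}{\sqrt{NN'}} .
\eeq
The first two are measurable. The third measures flavor breaking and is insensitive to a common rescaling of the $D_s$ amplitudes. We also set
\beq
\theta_*=\min(\theta,90^\circ-\theta),\qquad{\rm Re}\ip{\psi_1}{\psi_2}=\kappa\sqrt{R_1R_2},
\eeq
where $|\kappa|\le1$ by the Cauchy--Schwarz inequality.

\medskip\noindent{\it The symmetry limit.}
The charmed mesons form an antitriplet and the weak current a triplet, so each octet is reached through a single reduced matrix element. Hence $\psi'_A=\psi_A$ and $\psi'_B=\psi_B$, and the same two amplitudes describe $D\to a_1$ and $D\to b_1$. The limit is meant in the sense of degenerate perturbation theory. Both $m_s-m_d$ and the splitting of the two nonets are treated as small, at fixed $\theta$. This is appropriate because $a_1$ and $b_1$ are almost degenerate.

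Inverting Eq.~\eqref{eq:D} and inserting the result in Eq.~\eqref{eq:Ds}, we find
\begin{align}
\psi_A&=\sin\theta\,\psi_1+\cos\theta\,\psi_2,&\psi_B&=\cos\theta\,\psi_1-\sin\theta\,\psi_2,\label{eq:inv}\\
\psi_1'&=\cos2\theta\,\psi_1-\sin2\theta\,\psi_2,&\psi_2'&=\sin2\theta\,\psi_1+\cos2\theta\,\psi_2.\label{eq:rot}
\end{align}
The $D_s$ amplitudes are thus the $D$ amplitudes {\it rotated by $2\theta$}, whereas the formulas of Refs.~\cite{CK,Qiao} make them equal. For $\theta=45^\circ$ the two $K_1$ states exchange roles completely.

Taking norms, and using $R_1-R_2=N\cos2\delta$ and $2\sqrt{R_1R_2}=N\sin2\delta$, we obtain $N'=N$ and
\begin{align}
\cos2\delta'&=\cos4\theta\cos2\delta-\kappa\sin4\theta\sin2\delta,\label{eq:law1}\\
(R_B-R_A)/N&=\cos2\theta\cos2\delta-\kappa\sin2\theta\sin2\delta.\label{eq:law2}
\end{align}
Once $R_1$, $R_2$ and $\theta$ are given, the form factors enter the other four rates only through $\kappa$. Every $\kappa\in[-1,1]$ can be realized. Indeed, real constant form factors already span a three-dimensional space, in which $\psi_1$ and $\psi_2$ can have any lengths and any relative angle. The symmetry therefore implies no further relation among these six rates.

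Since $\cos4\theta=\cos4\theta_*$ and $|\sin4\theta|=\sin4\theta_*$, Eq.~\eqref{eq:law1} places $\cos2\delta'$ between $\cos(4\theta_*+2\delta)$ and $\cos(4\theta_*-2\delta)$. Equivalently,
\beq\label{eq:range}
|2\theta_*-\delta|\le\delta'\le\min(2\theta_*+\delta,\,180^\circ-2\theta_*-\delta).
\eeq
Eliminating $\kappa$ between Eqs.~\eqref{eq:law1} and \eqref{eq:law2} gives instead
\beq\label{eq:theta}
2\,(R_B-R_A)\cos2\theta=(R_1-R_2)+(R_1'-R_2'),
\eeq
which contains only $\theta$ and total rates.

\medskip\noindent{\it Broken symmetry.}
For arbitrary amplitudes, with no symmetry assumed,
\beq\label{eq:main}
\boxed{\ \delta+\delta'+\gamma\ \ge\ 2\theta_*\ }
\eeq
To prove this, let $\chi_1,\chi_2$ be the right-hand sides of Eq.~\eqref{eq:rot}, and put $\tan\delta_0=\|\chi_2\|/\|\chi_1\|$. The calculation leading to Eq.~\eqref{eq:range} applies to this pair, so $\delta_0\ge2\theta_*-\delta$. The rotation \eqref{eq:Ds} takes $(\psi'_A,\psi'_B)$ to $(\psi'_1,\psi'_2)$ and takes $(\psi_A,\psi_B)$ to $(\chi_1,\chi_2)$. It preserves scalar products, and therefore
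\beq
\begin{aligned}
\sqrt{NN'}\cos\gamma&=|\ip{\chi_1}{\psi'_1}+\ip{\chi_2}{\psi'_2}|\\
&\le\|\chi_1\|\,\|\psi'_1\|+\|\chi_2\|\,\|\psi'_2\|=\sqrt{NN'}\cos(\delta'-\delta_0).
\end{aligned}
\eeq
It follows that $\delta'\ge\delta_0-\gamma\ge2\theta_*-\delta-\gamma$, as claimed.

The inequality is sharp. For $\theta\le45^\circ$ and $\delta+\delta'\le2\theta$, take a unit vector $e$ and set
\beq
(\psi_A,\psi_B)=\big(\sin(\theta-\delta),\cos(\theta-\delta)\big)\,e,\qquad
(\psi'_A,\psi'_B)=\big(\sin(\delta'-\theta),\cos(\delta'-\theta)\big)\,e .
\eeq
These amplitudes have the prescribed $\delta$ and $\delta'$, and $\gamma=2\theta-\delta-\delta'$. For $\theta>45^\circ$ one interchanges $A$ and $B$.

\medskip\noindent{\it The sign of the interference.}
One can also dispense with $\gamma$. Define $I={\rm Re}\ip{\psi_A}{\psi_B}$ and $I'={\rm Re}\ip{\psi'_A}{\psi'_B}$. Equation~\eqref{eq:inv} holds with or without the symmetry and gives
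\beq\label{eq:I}
2I/N=\sin2\theta\cos2\delta+\kappa\cos2\theta\sin2\delta\ \ge\ \sin(2\theta_*-2\delta).
\eeq
So a measurement of $\delta<\theta_*$ establishes $I>0$. On the other hand, Eq.~\eqref{eq:Ds} gives
\beq
R_2'=\cos^2\theta\,R_A'+\sin^2\theta\,R_B'+I'\sin2\theta\ \ge\ N'\sin^2\theta_*+I'\sin2\theta .
\eeq
Consequently
\beq\label{eq:sign}
I'\ge0\quad\Longrightarrow\quad\delta'\ge\theta_* .
\eeq
The hypothesis says only that flavor breaking does not reverse the sign of $I$. It allows, for example, $\psi_A$ and $\psi_B$ to be rescaled by two unrelated positive factors.

The quark model supports this hypothesis for any quark masses. The final meson moves slowly in these decays, so consider zero recoil, where the spin structure of the $P$-wave transitions is familiar \cite{ISGW,LLSW}. Let $\mathbf k$ and $\boldsymbol\sigma$ be the momentum and spin of the active quark, and let $\epsilon_q=(m_q+\sqrt{m_q^2+k^2})^{-1}$. Up to a positive factor, the vector current for $c\to q$ between two-component spinors is
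\beq
\epsilon_q(\boldsymbol\sigma\cdot\mathbf k)\,\boldsymbol\sigma+\epsilon_c\,\boldsymbol\sigma\,(\boldsymbol\sigma\cdot\mathbf k)
=(\epsilon_q+\epsilon_c)\,\mathbf k+i(\epsilon_q-\epsilon_c)\,\boldsymbol\sigma\times\mathbf k .
\eeq
It acts on the spin singlet $|0\rangle$ of the charmed meson. The normalized spin-angle parts of the $^1P_1$ and $^3P_1$ states are $\sqrt3\,\hat{\mathbf k}|0\rangle$ and $i\sqrt{3/2}\;\boldsymbol\sigma\times\hat{\mathbf k}|0\rangle$. The two amplitudes are therefore
\beq\label{eq:zr}
\sqrt{\tfrac13}\,\big\langle k(\epsilon_q+\epsilon_c)\big\rangle_B\qquad\text{and}\qquad
\sqrt{\tfrac23}\,\big\langle k(\epsilon_q-\epsilon_c)\big\rangle_A ,
\eeq
where the brackets are radial overlaps. For nodeless wave functions and $m_q<m_c$, both are positive, whatever the spectator. Their relative sign is thus the same in $D$ and $D_s$ decays. This is a statement about one kinematic point, so we keep $I'\ge0$ as an explicit hypothesis for the integrated rates.

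%%%%%%%%%%%%%%%%%%%%%%%
\section{Results and discussion}\label{Sec:results}
%%%%%%%%%%%%%%%%%%%%%%%
The numbers in this section follow from the closed formulas above and the inputs listed here.
\begin{itemize}
\item From BESIII \cite{BESK1} we take $\BF(D^+\to\bar K_1(1270)^0e^+\nu_e)=(2.27\pm0.15)\times10^{-3}$ and the 90\% C.L. limit $\BF(D^+\to\bar K_1(1400)^0e^+\nu_e)<1.4\times10^{-4}$.
\item For $D^0,D^+,D_s^+$ we use the masses $1.8648$, $1.8697$, $1.9684$ GeV and the lifetimes $0.410$, $1.033$, $0.501$ ps \cite{PDG}. We take $|V_{cs}|=0.975$ and $|V_{cd}|=0.225$.
\item The $K_1$ masses are $1.253$ and $1.403$ GeV. We use $1.230$ GeV for $a_1$ and $b_1$, $1.282$ and $1.428$ GeV for the $f_1$ states, and $1.166$ and $1.409$ GeV for the $h_1$ states \cite{PDG}. The $h_1(1415)$ is the $h_1(1380)$ of Ref.~\cite{CK}.
\item For $D^+\to a_1^0,b_1^0$ the flavor weight is $w=1/2$. For the isoscalars we assume nonet symmetry and adopt the angles $\alpha_{f_1}=69.7^\circ$ and $\alpha_{h_1}=86.7^\circ$ of Ref.~\cite{CK}. The lighter state has $w=\frac12\sin^2\alpha$ in $D^+$ decay and $w=\cos^2\alpha$ in $D_s^+$ decay. For the heavier state, sine and cosine are interchanged.
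\end{itemize}

Equation~\eqref{eq:rate} reads $\BF=wR\,\tau|V_{cq}|^2\Phi/28.8$, with $\tau$ in ps and $\Phi$ in GeV$^5$. Whether $\Phi$ absorbs the main flavor breaking can be tested on the vector nonet. The measured rates quoted in Table I of Ref.~\cite{CK} for $D^+\to\bar K^{*0}$, $D_s^+\to K^{*0}$, $D^+\to\rho^0$ and $D_s^+\to\phi$ give
\beq
R=0.37(1),\quad0.31(7),\quad0.37(5),\quad0.35(3).
\eeq
These agree, although $\Phi$ varies from $4.1$ to $6.6$. This supports the same treatment of the axial-vector nonets, but does not prove it.

For $D^+\to\bar K_1(1270)^0$ and $\bar K_1(1400)^0$ we have $\Phi=0.654$ and $0.188$. The data then give
\beq\label{eq:data}
R_1=0.102,\qquad\sqrt{R_2/R_1}\le g=0.463,\qquad\delta\le24.8^\circ .
\eeq
In particular $\delta<\theta_*$ for all $33^\circ\le\theta\le57^\circ$, so $I>0$ by Eq.~\eqref{eq:I}.

In the symmetry limit, each remaining amplitude has the form $p_1\psi_1+p_2\psi_2$, with coefficients given by Eqs.~\eqref{eq:inv} and \eqref{eq:rot}. Let $U$ be the branching fraction that the channel would have if its $R$ were equal to $R_1$. The triangle inequality gives
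\beq\label{eq:interval}
U\,\big[\max(0,|p_1|-g|p_2|)\big]^2\ \le\ \BF\ \le\ U\,\big(|p_1|+g|p_2|\big)^2 ,
\eeq
and both ends are attained for $|\kappa|=1$. Table~\ref{tab:BR} lists these intervals.

For the $K_1$ modes the extreme values over $33^\circ\le\theta\le57^\circ$ occur at the two ends of that range. We obtain
\beq\label{eq:result}
\begin{gathered}
2.2\times10^{-5}\le\BF(D_s^+\to K_1(1400)^0e^+\nu_e)\le5.0\times10^{-5},\\
\BF(D_s^+\to K_1(1270)^0e^+\nu_e)\le7.9\times10^{-5}.
\end{gathered}
\eeq
If $D\to\bar K_1(1400)$ were absent altogether, the two values at $\theta=33^\circ$ or $57^\circ$ would be $3.4\times10^{-5}$ and $1.9\times10^{-5}$.

Away from the symmetry limit, the natural observable is
\beq\label{eq:r}
r\equiv\frac{\BF(D_s^+\to K_1(1400)^0e^+\nu_e)}{\BF(D_s^+\to K_1(1270)^0e^+\nu_e)}=0.357\,\tan^2\delta' .
\eeq
Its lower limits from Eqs.~\eqref{eq:main} and \eqref{eq:sign} are shown in Table~\ref{tab:ratio}.

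\begin{table}[htbp]
\centering{\scriptsize
\begin{tabular}{lccccccc}
\hline\hline
Channel&$\Phi$&$U$&$\theta=33^\circ$&$\theta=45^\circ$&$\theta=57^\circ$&Ref.~\cite{CK}&Ref.~\cite{Qiao}\\
\hline
$D_s\to K_1(1270)$&1.286&11.5&[0, 7.9]&[0, 2.5]&[0, 7.9]&$17\pm2$&$11.8\pm1.4$\\
$D_s\to K_1(1400)$&0.459&4.12&[2.2, 5.0]&4.1&[2.2, 5.0]&[0.05, 0.14]&$0.32\pm0.32$\\
\hline
$D\to a_1(1260)$&0.767&7.09&[0.17, 6.2]&[1.0, 7.6]&[2.4, 8.4]&--&$5.8\pm3.0$\\
$D\to f_1(1285)$&0.529&4.30&[0.11, 3.7]&[0.62, 4.6]&[1.5, 5.1]&$3.7\pm0.8$&$1.9\pm1.9$\\
$D\to f_1(1420)$&0.146&0.163&[0.004, 0.14]&[0.02, 0.17]&[0.06, 0.19]&[0.02, 0.14]&$0.64\pm0.54$\\
$D_s\to f_1(1285)$&1.076&21.8&[0.5, 19]&[3.1, 23]&[7.5, 26]&[6, 36]&$86\pm73$\\
$D_s\to f_1(1420)$&0.375&55.5&[1.4, 48]&[8.0, 59]&[19, 66]&$25\pm5$&$21\pm21$\\
\hline
$D\to b_1(1235)$&0.767&7.09&[2.4, 8.4]&[1.0, 7.6]&[0.17, 6.2]&$7.4\pm0.7$&$3.4\pm1.9$\\
$D\to h_1(1170)$&1.154&10.6&[3.7, 13]&[1.5, 11]&[0.26, 9.2]&$14\pm1.5$&$5.3\pm3.0$\\
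$D_s\to h_1(1415)$&0.437&73.4&[25, 87]&[11, 79]&[1.8, 64]&$64\pm7$&$28\pm16$\\
\hline\hline
\end{tabular}}
\caption{Allowed branching fractions of the $D^+$ and $D_s^+$ electron modes in the symmetry limit, in units of $10^{-5}$. The factor $\Phi$ is in GeV$^5$, and $U$ includes the weight $w$. The $7\%$ error of the normalizing measurement is not included. The modes $D\to h_1(1415)$ and $D_s\to h_1(1170)$ follow from the $\psi_B$ interval with $U=1.64\cos^2\alpha_{h_1}$ and $352\cos^2\alpha_{h_1}$. Reference~\cite{Qiao} uses its own fitted mixing angles.}
\label{tab:BR}
\end{table}

\begin{table}[htbp]
\centering
\begin{tabular}{lcccc}
\hline\hline
$\theta$&$\gamma=0$&$\gamma\le10^\circ$&$\gamma\le20^\circ$&any $\gamma$, $I'\ge0$\\
\hline
$27^\circ$ or $63^\circ$&0.11&0.04&0.009&0.09\\
$33^\circ$ or $57^\circ$&0.27&0.13&0.05&0.15\\
$39^\circ$ or $51^\circ$&0.64&0.31&0.15&0.23\\
$45^\circ$&1.7&0.74&0.36&0.36\\
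\hline\hline
\end{tabular}
\caption{Lower limits on the ratio $r$ of Eq.~\eqref{eq:r} for $\delta\le24.8^\circ$. Reference~\cite{CK} gives $r\lesssim0.008$, and the central values of Ref.~\cite{Qiao} give $r=0.03$.}
\label{tab:ratio}
\end{table}

We now discuss these results.
\begin{itemize}
\item The lower limit for $D_s\to K_1(1400)$ is fifteen times the top of the range in Ref.~\cite{CK}, and more than three times the top of the range in Ref.~\cite{Qiao}. The upper limit for $D_s\to K_1(1270)$ lies below both predictions. The discrepancy comes from the sign and not from our normalization. With the same-sign formula we would get $U=11.5\times10^{-5}$ for $D_s\to K_1(1270)$, in agreement with Ref.~\cite{Qiao}. The channels with no $A$--$B$ interference are compatible with Ref.~\cite{CK}.

\item Equation~\eqref{eq:main} is a consistency test for any calculation. For the entries of Ref.~\cite{CK} we use the older $K_1(1270)$ mass of $1.272$ GeV, for which $\Phi=0.570$ in $D^+$ decay and $1.146$ in $D_s^+$ decay. Those entries give $\delta\lesssim8^\circ$ and $\delta'\lesssim8^\circ$ at $\theta=33^\circ$, which would require $\gamma\gtrsim50^\circ$. The model contains no such breaking. For example, $V_1(0)=1.60$ for $D\to K_{1A}$ and $1.68$ for $D_s\to K_{1A}$ \cite{Verma}. We have not re-examined the phase conventions of Refs.~\cite{Khosravi,Momeni,Galkin,Yang}, but the same test applies to their results.

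\item The CLFQM entries can be corrected without flavor symmetry. The amplitudes obtained with the wrong sign are related to the right ones by the rotation \eqref{eq:rot}, because both are built from the same $\psi'_A$ and $\psi'_B$. Equation~\eqref{eq:CK} implies a norm ratio of at most $0.143$ for the wrong-sign pair. At $\theta=33^\circ$, the argument of Eq.~\eqref{eq:interval} then turns $17\times10^{-5}$ into $(1.3\text{--}4.9)\times10^{-5}$, and $(0.05\text{--}0.14)\times10^{-5}$ into $(5.0\text{--}6.4)\times10^{-5}$. These are estimates, since they use $\Phi$ to pass from one $K_1$ mass to the other. Holding $V_1$ fixed instead adds roughly a factor $\Delta^2$ to the rate and gives $(1.0\text{--}5.5)\times10^{-5}$ and $(3.2\text{--}4.4)\times10^{-5}$. In either case the $K_1(1400)$ rate grows by more than a factor of twenty.

\item The intervals in Table~\ref{tab:BR} cover all form factors, but not flavor breaking or finite widths. The $a_1$ entry in particular refers to a narrow state at the nominal mass. Raising the $K_1(1270)$ mass to $1.272$ GeV changes the limits in Eq.~\eqref{eq:result} to $2.6$, $5.6$ and $7.6\times10^{-5}$. For an idea of the size of $\gamma$, evaluate Eq.~\eqref{eq:zr} at $k=0.5$ GeV with the quark masses $0.26$, $0.45$ and $1.40$ GeV of Ref.~\cite{Verma}. The ratio of the $^3P_1$ to the $^1P_1$ amplitude is $\tan32^\circ$ for $c\to s$ and $\tan38^\circ$ for $c\to d$. This suggests $\gamma\sim6^\circ$, in the direction that increases $r$.

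\item BESIII finds $\BF(D^0\to b_1^-e^+\nu_e)\,\BF(b_1^-\to\omega\pi^-)=(7.2\pm1.8^{+0.6}_{-0.8})\times10^{-5}$ \cite{BESb1}. For this channel $U=5.4\times10^{-5}$. If $\omega\pi$ saturates the $b_1$ width, $R_B/R_1=1.3\pm0.4$. The largest allowed values are $1.19$ at $\theta=33^\circ$ and $0.87$ at $57^\circ$, so the measurement is compatible with Table~\ref{tab:BR}. At $33^\circ$ it leans toward $\kappa<0$, that is, toward the lower end of the $K_1(1400)$ interval. We therefore do not claim that $K_1(1400)$ must be the larger of the two $D_s$ modes.

\item Once the $D_s$ modes are measured, Eq.~\eqref{eq:theta} determines $\theta$ within flavor symmetry, provided $R_A\ne R_B$. It gives $\cos2\theta$ with its sign and so distinguishes $33^\circ$ from $57^\circ$. The broad $a_1$ can be avoided by writing $R_B-R_A=2R_B-N$.

\item Since $R_A+R_B\le(1+g^2)R_1$, nonet symmetry gives a bound that is independent of all three mixing angles:
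\beq
\BF(D_s^+\to f_1(1420)e^+\nu_e)+\BF(D_s^+\to h_1(1415)e^+\nu_e)\le9.0\times10^{-4}.
\eeq
By isospin, $K^+K^-\pi^0$ is one sixth of $K\bar K\pi$, so these two states supply at most $1.5\times10^{-4}$ to that channel. The value $(4.5^{+2.0}_{-1.7})\times10^{-4}$ attributed to $f_1(1420)$ in Ref.~\cite{BESf1} is $1.8$ standard deviations higher. If the central value persists, it will point to another source or to a large violation of nonet symmetry.

\item The relations of Sec.~\ref{Sec:FF} also hold for muons. One only adds the timelike helicity amplitude and the lepton-mass factors to $\psi$. The muon-to-electron ratios in Ref.~\cite{CK} are about $0.85$--$0.9$ for the $D_s\to K_1$ modes, and may be used to estimate the muon rates from Eq.~\eqref{eq:result}. The same sign reversal relates $\bar B_s\to K_1^+\ell^-\bar\nu_\ell$ to the $b\to s$ transitions $\bar B\to\bar K_1$.
\end{itemize}

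%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusion}\label{Sec:conclusion}
%%%%%%%%%%%%%%%%%%%%%%%
Charge conjugation makes the $^3P_1$--$^1P_1$ interference in $D_s^+\to K_1^0\ell^+\nu_\ell$ opposite to that in $D^+\to\bar K_1^0\ell^+\nu_\ell$. Within two-state mixing, this leads to the sharp inequality $\delta+\delta'+\gamma\ge2\theta_*$ for arbitrary form factors. For large mixing, the observed suppression of $K_1(1400)$ in $D$ decays thus requires a sizable $K_1(1400)$ rate in $D_s$ decays, contrary to Refs.~\cite{CK,Qiao}.

For $33^\circ\le\theta\le57^\circ$, flavor symmetry puts this branching fraction at $(2.2\text{--}5.0)\times10^{-5}$. Its ratio to the $K_1(1270)$ mode is at least $0.15$ for any breaking that keeps the sign of the interference. The other axial-vector modes are confined to the intervals of Table~\ref{tab:BR}. Our analysis does not alter the pseudoscalar, vector or scalar predictions of Ref.~\cite{CK}.

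Searches in $D_s^+\to K\pi\pi\,e^+\nu_e$ should include the $K_1(1400)\to K^*\pi$ signal along with $K_1(1270)$. Measuring both, for which a super tau-charm factory is well suited, would give the $K_1$ mixing angle without a model of the form factors.

\end{document}
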